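\documentclass[12pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{amsrefs}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\begin{document}

\title{Short Proofs for Quasi-Regular Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence is $r$-quasi-regular if, for every letter, the gaps between its successive occurrences agree up to a factor of $r$. Frisch, Hann-Caruthers and Vahidi Ferdowsi proved that every probability distribution on a finite alphabet is the density of a $2$-quasi-regular sequence. We give a short proof that rests on two operations: sliding letters back into an empty position, and exchanging the tails of two letters. We also give a short proof of their second theorem, that a distribution on a countable alphabet is the density of a $(1+\eps)$-quasi-regular sequence when its probabilities are small enough. Our construction allows probabilities of order $\eps^3$, in place of $\eps^6$.
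\end{abstract}

\maketitle

\section{Introduction}

Consider a sequence $s\in\Sigma^\N$, where $\Sigma$ is a countable alphabet and $\N=\{1,2,\ldots\}$. We call a probability distribution $\pp$ on $\Sigma$ the \emph{density} of $s$, and write $d_s=\pp$, if every letter $\sigma$ has limiting frequency $p_\sigma$ in $s$. Given $\pp$, one would like a sequence of that density in which all the letters are evenly spread.

If evenness is measured by counting, the problem was solved by Tijdeman~\cite{tijdeman1973}: the number of occurrences of each $\sigma$ among the first $n$ terms can be kept within $1$ of $np_\sigma$. This still allows two occurrences of a rare letter to be adjacent. Kempe, Schulman and Tamuz~\cite{kst} instead compared the longest gap of each letter with its shortest. They showed that on a finite alphabet the ratio can always be kept at most $3$, and that for $\pp=(1/2,1/3,1/6)$ it cannot be made less than $2$. They also attained ratio $2$ with a random periodic sequence whose \emph{expected} density is $\pp$.

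Frisch, Hann-Caruthers and Vahidi Ferdowsi~\cite{fhv} attained ratio $2$ with a single sequence of density $\pp$. They also showed that the ratio can be brought close to $1$ when all probabilities are small. We know of no other proofs of these two theorems, and our purpose is to give simpler ones. Both of our proofs are self-contained.

\subsection*{Pinwheel Problem}
In pinwheel scheduling~\cite{holte}, letter $i$ must occur in every $v_i$ consecutive positions. Kawamura~\cite{kawamura} proved that a schedule exists whenever $\sum 1/v_i\leq 5/6$. When all $v_i\geq m$, G\k{a}sieniec et al.~\cite{gasieniec} obtained the bound $1-3/\sqrt m$, and Fetik~\cite{fetik} recently obtained $1-O((\log m)^3/m)$. These results control only the longest gaps. Here the shortest gaps and the exact frequencies must be controlled as well.

\subsection*{\texorpdfstring{$r$}{r}-Quasi-Regular Sequences}
If a letter occurs at the positions $n_0<n_1<\cdots$, its \emph{gaps} are the differences $n_{j+1}-n_j$.

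\begin{definition}
A sequence $s\in\Sigma^\N$ is \emph{$r$-quasi-regular} if every letter that occurs in $s$ occurs infinitely often, and its first position and all its gaps are at most $r$ times its smallest gap.
\end{definition}

We include the first position because the definition in~\cite{fhv} also takes the initial wait into account.

\subsection*{Main Results}
The first theorem is~\cite{fhv}*{Theorem 1.2}.

\begin{theorem}
\label{thm:two}
Every probability distribution $\pp$ on a finite alphabet is the density of a $2$-quasi-regular sequence.
\end{theorem}

The second is~\cite{fhv}*{Theorem 1.3} with a better threshold; the proof given there requires $\norm{\pp}_\infty<\eps^6/10^{20}$.

\begin{theorem}
\label{thm:eps}
Let $0<\eps\leq1$. Every probability distribution $\pp$ on a countable alphabet with $\norm{\pp}_\infty\leq(\eps/32)^3$ is the density of a $(1+\eps)$-quasi-regular sequence.
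\end{theorem}

\section{Main Techniques and Ideas}

\subsubsection*{Theorem~\ref{thm:two}}
The outline comes from the earlier papers. As in~\cite{kst}, we confine the gaps of each letter between two consecutive powers of two, and write $\pp$ as an average of densities of periodic words that obey these bounds. As in~\cite{fhv}, we follow such words for longer and longer times, with transitions of bounded length between them. The difficulty lies in the transitions. In~\cite{fhv} they are built by permuting subtrees of a labeled binary tree, which requires classifying the subtrees by how far they can be delayed or advanced, and a long case analysis.

We avoid this by first thinning every letter to its lowest allowed frequency. This creates blank positions, and it makes every gap as long as possible, so that any letter can be advanced. One operation, sliding letters back into a blank, then suffices to rearrange them. The blanks are filled only afterwards, by the most frequent letters, which are kept inside residue classes that partition $\Z$. The process may permute the names of letters with the same gap bounds. We repair that by the familiar trick of exchanging the tails of two crossing paths.

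\subsubsection*{Theorem~\ref{thm:eps}}
As in~\cite{kst} and~\cite{fhv}, we give each occurrence a short time window and match the windows to positions. The proof in~\cite{fhv} composes three constructions, one of them probabilistic. We use a single explicit construction. Each letter has a clock, whose speed switches between two roundings of its probability. Letters of nearly equal probability then have synchronized clocks, and can take their windows in rotation. Mixing roundings appears in~\cite{fhv}*{Section 5.1}, and a similar grouping by rounded periods in~\cite{gasieniec}. The matching is found by the earliest-deadline rule, as in~\cites{tijdeman1973, tijdeman1980, ahmp}.

\section{Proof of Theorem~\ref{thm:two}}

Discard the letters of probability zero and let $\Sigma=\{1,\ldots,n\}$. The \emph{level} of $i$ is the number $a_i\in\{1,2,4,\ldots\}$ with $1/(2a_i)<p_i\leq 1/a_i$. Number the letters so that $a_1\leq\cdots\leq a_n$, and put $M=2a_n$. Then
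\begin{equation}
\label{eq:sums}
\sum_i\frac1{2a_i}<1\leq\sum_i\frac1{a_i},
\end{equation}
and $\pp$ belongs to the polytope
\[
\Pi=\Big\{\qq\in\mathbb{R}^n : \sum_i q_i=1,\ \ \frac1{2a_i}\leq q_i\leq\frac1{a_i}\text{ for all }i\Big\}.
\]

By a \emph{class} we mean a residue class in $\Z$ whose modulus is a power of two. Any two classes are disjoint or nested. A class of modulus $a$ is the \emph{parent} of two classes of modulus $2a$, its \emph{halves}.

We use the greedy placement familiar from Kraft's inequality. Given a class $C$ and a nondecreasing list of moduli, none smaller than that of $C$, we can choose disjoint classes in $C$ with these moduli, one at a time, until the list ends or $C$ is covered. Indeed, whatever the earlier choices, the uncovered part of $C$ is a union of classes of the next modulus. In particular, by~\eqref{eq:sums} there are $k\leq n$ and a partition
\[
\Z=Q_1\cup\cdots\cup Q_k,\qquad Q_i\text{ a class of modulus }a_i.
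\]
We fix this partition, and one half $T_i$ of each $Q_i$.

\begin{definition}[Words and bridges]
A \emph{word} assigns a letter or a blank to each integer. It is \emph{admissible} if every letter $i$ occurs at most once in any $a_i$ consecutive positions, and at least once in any $2a_i$ consecutive positions.

Let $s,s'$ be $M$-periodic words. A \emph{bridge} from $s$ to $s'$ is an admissible word that agrees with $s$ far to the left and with $s'$ far to the right. We write $s\to s'$ if there is such a bridge without blanks.
\end{definition}

\begin{remark}
\label{rmk:compose}
A bridge from $s$ to $s'$ can be composed with a bridge from $s'$ to $s''$. Translate the second by a large multiple of $M$, so that both agree with $s'$ on $M$ consecutive positions, and pass from the first to the second there. The result is admissible, since each condition involves at most $M$ consecutive positions. So $\to$ is transitive. Note that the translation preserves every class of modulus at most $M$.
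\end{remark}

\begin{definition}[Packings and standard words]
A \emph{packing} is a list $R=(R_1,\ldots,R_n)$ of disjoint classes, where $R_i$ has modulus $2a_i$. We regard it as the word with $i$ on $R_i$ and blanks elsewhere. It is \emph{anchored} if $T_1,\ldots,T_k$ are among its classes, in any order.

A \emph{filling} of $R$ is an $M$-periodic word $s$ without blanks such that
\begin{equation}
\label{eq:filling}
R_i\subseteq s^{-1}(i)\subseteq\text{the parent of }R_i\qquad\text{for all }i.
\end{equation}
A \emph{standard word} is a filling of an anchored packing.
\end{definition}

By~\eqref{eq:sums}, every packing has blanks. Any word satisfying~\eqref{eq:filling} is admissible. Hence $s\to s'$ for any two fillings of the same packing: just switch from $s$ to $s'$ at the origin. By a \emph{renaming} we mean a permutation of the letters that preserves levels. Renamings take standard words to standard words.

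\begin{lemma}
\label{lem:main}
The following hold.
\begin{enumerate}
\item Every vertex of $\Pi$ is the density of a standard word.
\item For any standard words $s$ and $s^*$, there is a standard word $s'$ with $s\to s'$ and $d_{s'}=d_{s^*}$.
\end{enumerate}
\end{lemma}

We deduce the theorem now, and prove the lemma in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\pp=\sum_j\alpha_j\qq^j$ as a convex combination of vertices of $\Pi$, with all $\alpha_j>0$. Fix one bridge without blanks for each of the finitely many pairs of standard words with $s\to s'$.

Start with any standard word, and proceed to the right in rounds $N=1,2,\ldots$. In round $N$, for each $j$ in turn, cross a fixed bridge to a standard word of density $\qq^j$, and follow that word for $\ceil{\alpha_jN}$ periods of length $M$. Such a bridge exists by Lemma~\ref{lem:main}, and the bridges are composed as in Remark~\ref{rmk:compose}. The resulting word is admissible and has no blanks, so its restriction to $\N$ is $2$-quasi-regular.

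Each crossing takes a bounded number of positions. Thus round $N$ has length $NM+O(1)$ and contains $p_iNM+O(1)$ occurrences of $i$. The first $N$ rounds have total length of order $N^2$, while the errors and one unfinished round contribute $O(N)$. So the density is $\pp$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}

\subsection{Proof of the First Claim}
We adapt the construction of~\cite{kst}*{Section 4} so that it respects the classes $T_i$.

Let $\qq$ be a vertex of $\Pi$. At most one of its coordinates lies strictly between its bounds, since two such coordinates could be perturbed in opposite directions. Call its index $z$, if it exists. After a renaming, we may assume that $\qq$ is nonincreasing within each level. Put $b_i=2a_i$ if $q_i=1/(2a_i)$, and $b_i=a_i$ otherwise. Then $b_1\leq\cdots\leq b_n$, we have $1/b_i=q_i$ for $i\neq z$, and $b_z=a_z$.

We choose classes $B_i$ of modulus $b_i$. For $i\leq k$, take whichever of $Q_i$ and $T_i$ has this modulus. Continue greedily. Since $\sum 1/b_i\geq1$, we reach a partition $B_1,\ldots,B_\ell$ of $\Z$ with $k\leq\ell\leq n$. If there is no $z$, then $\ell=n$. Otherwise
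\[
\sum_{i>\ell}\frac1{b_i}=\sum_{i}\frac1{b_i}-1=\frac1{a_z}-q_z<\frac1{2a_z}.
\]
So $b_i>2a_z$ for all $i>\ell$, and in particular $z\leq\ell$. Let $R_z$ be a half of $B_z$, taking $T_z$ if $z\leq k$. By the same inequality, all of $B_{\ell+1},\ldots,B_n$ can be placed greedily in the other half.

For $i\neq z$ choose a class $R_i\subseteq B_i$ of modulus $2a_i$, taking $T_i$ if $i\leq k$. Then $R$ is an anchored packing. Write $i$ on $B_i$ for each $i\neq z$, and write $z$ on what is left of $B_z$. This is a filling of $R$ with density $\qq$. \qed

\subsection{Proof of the Second Claim}

\subsubsection{Step 1}
We move one letter, using a bridge that may have blanks. Given a packing $R$, call a class of modulus $2a$ \emph{vacant} if it meets no $R_j$ with $a_j\leq a$. It may contain letters of higher level.

\begin{lemma}
\label{lem:move}
Let $R$ be a packing, $x$ a letter, and $V=R_x-d$ a vacant class with $0<d\leq a_x$. There is a bridge from $R$ to a packing $R'$ with $R'_x=V$, in which $x$ occurs only in $R_x\cup V$, and every other letter $j$ with $a_j\leq a_x$ occurs exactly on $R_j$.
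\end{lemma}

\begin{proof}
Put $m=2a_x$. Given a blank position $h$ of a packing and an integer $0<e<m$, consider the positions
\[
h<h+e<h+m<h+m+e<h+2m<\cdots.
\]
To \emph{slide} is to move the content of each of them, other than $h$, to the preceding one. No letter is overwritten, because $h$ was blank.

We slide only when the class of every letter occurring in $h+m\Z$ or $h+e+m\Z$ is contained in one of these two classes. The occurrences of such a letter beyond $h$ then all move left by the same amount, $m-e$ or $e$ respectively. So exactly one of its gaps is shortened, by that amount. This is harmless for a letter $j$ with $a_j>a_x$, since then $2a_j-m\geq a_j$. Far to the right we see a new packing. It has blanks in $h+e+m\Z$, because the blanks at $h+M,h+2M,\ldots$ have moved there.

First let $h$ be any blank of $R$. The class $h+m\Z$ is vacant, since an $R_j$ of modulus at most $m$ that met it would contain $h$. Unless this class is $V$, slide with $e$ chosen so that $h+e\in V$. Only letters of level greater than $a_x$ move.

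Now $V$ contains a blank. Take it as $h$ and slide with $e=d$, so that $h+e+m\Z=R_x$. The letter $x$ moves to $V$, with one gap of length $2a_x-d\geq a_x$. All other letters that move have level greater than $a_x$. Composing the two bridges proves the lemma.
\end{proof}

\subsubsection{Step 2}
Next we bring all the classes into place, ignoring names, and fill the blanks.

\begin{lemma}
\label{lem:classes}
For any standard words $s$ and $s^*$, some renaming $s'$ of $s^*$ satisfies $s\to s'$.
\end{lemma}

\begin{proof}
Let $s$ and $s^*$ be fillings of the anchored packings $R$ and $R^*$. If these have the same set of classes, then a renaming of $s^*$ is a filling of $R$, and we are done.

Otherwise let $2a$ be the least modulus at which the two sets of classes differ. They contain equally many classes of modulus $2a$. So we can choose, with this modulus, a class $R_x$ that does not belong to $R^*$, and a class $V$ of $R^*$ that does not belong to $R$. By the minimality of $a$, the class $V$ is vacant in $R$. Since $R^*$ is anchored, $R_x$ is none of $T_1,\ldots,T_k$. These account for all the classes of $R$ of modulus less than $2a_k$, and therefore $a\geq a_k$.

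Write $V=R_x-d$ with $0<d<2a$. If $d\leq a$, move $x$ to $V$ by Lemma~\ref{lem:move}. If $d>a$, let $V'$ be the other half of the parent of $V$, so that
\[
V'=R_x-(d-a),\qquad V=V'-a.
\]
No class of $R$ of modulus less than $2a$ meets $V'$, as it would then contain $V$. This leaves two possibilities, and in each we use Lemma~\ref{lem:move} twice.
\begin{itemize}
\item If $V'$ is vacant, move $x$ to $V'$ and then on to $V$.
\item If $V'=R_y$ for a letter $y$, move $y$ to $V$ and then $x$ to $V'$.
\end{itemize}

In every case we get a bridge from $R$ to a packing $R'$. In the set of classes of modulus at most $2a$, the only change is that $V$ has replaced $R_x$. In particular $R'$ is anchored. Moreover, throughout the bridge, every letter $j\neq x$ of level at most $a$ stays inside the parent of $R_j$.

Thus, for each $i\leq k$, the letter that occupies $T_i$ in $R$ stays inside $Q_i$. Write this letter in all the blanks of the bridge that lie in $Q_i$. Its level is the modulus of $Q_i$, so the word remains admissible. As the $Q_i$ partition $\Z$, we now have a bridge without blanks from a filling of $R$ to a filling $t$ of $R'$. Hence $s\to t$.

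Repeat the argument with $t$ and $R'$. Each repetition increases either the least modulus of disagreement with $R^*$, or the number of common classes of that modulus. So the process ends.
\end{proof}

\subsubsection{Step 3}
Finally we correct the names.

\begin{lemma}
\label{lem:swap}
Let $s$ be a standard word, and let $x,y$ be letters of the same level with $d_s(x)>d_s(y)$. If $s'$ is obtained from $s$ by interchanging $x$ and $y$, then $s\to s'$.
\end{lemma}

\begin{proof}
Since $x$ is more frequent than $y$, there are positions $u<v<v'<u'$ such that $u,u'$ are consecutive occurrences of $y$ and $v,v'$ are consecutive occurrences of $x$. Interchange $x$ and $y$ at all positions greater than $v$. The only new gaps are $u'-v$ and $v'-u$. Both lie between the old gaps $v'-v$ and $u'-u$, so the new word is admissible.
\end{proof}

By Lemma~\ref{lem:classes}, from $s$ we can reach a standard word whose density is $d_{s^*}$ up to a renaming. A renaming is a product of transpositions within levels. Lemma~\ref{lem:swap} carries out each transposition that changes the density, and the others can be skipped. This proves the second claim, and with it Theorem~\ref{thm:two}. \qed

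\section{Proof of Theorem~\ref{thm:eps}}

Discard the letters of probability zero, and number the rest so that $p_1\geq p_2\geq\cdots$. The list may be finite or infinite. Put $K=\ceil{10/\eps}+5$ and $\eta=1/K$. Then $15\leq K\leq16/\eps$, and so $p_1\leq 1/(8K^3)$.

\subsection{Clocks and Windows}
Let $E_i$ be the power of two with $K\leq E_ip_i<2K$. For $\ell=0,1,\ldots$ let $u_\ell$ be the fractional part of $\ell\sqrt2$. For real $t\geq0$, define the \emph{speed} and the \emph{clock} of the letter $i$ by
\[
v_i(t)=\frac{\floor{E_ip_i+u_\ell}}{E_i}\quad\text{for }\ell E_i\leq t<(\ell+1)E_i,
\qquad
\varphi_i(t)=\int_0^t v_i .
\]
The clock $\varphi_i$ takes integer values at the multiples of $E_i$. Since the $u_\ell$ are equidistributed in $[0,1)$, the numbers $\floor{E_ip_i+u_\ell}$ have limiting average $E_ip_i$. Thus
\begin{equation}
\label{eq:speed}
\abs{v_i(t)-p_i}\leq\frac1{E_i}\leq\eta p_i,
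\qquad
\lim_{t\to\infty}\frac{\varphi_i(t)}{t}=p_i .
\end{equation}

Call $i$ \emph{active} at time $t$ if $\floor{K\varphi_i(t)}\equiv i\pmod K$. If $\rho_i\in\{0,\ldots,K-1\}$ is the residue of $i$, these times make up the intervals
\[
I_{i,j}=\{t : j+\rho_i\eta\leq\varphi_i(t)<j+(\rho_i+1)\eta\},\qquad j=0,1,\ldots,
\]
which we call the \emph{windows} of $i$. Let $f_i(t)=Kv_i(t)$ when $i$ is active, and $f_i(t)=0$ otherwise. Then $f_i$ has integral $1$ over each window of $i$. Put
\[
F(t)=\sum_if_i(t),\qquad G(t)=\int_0^tF .
\]

\begin{lemma}
\label{lem:load}
We have $\abs{F(t)-1}\leq2\eta$ for all $t$, and $G(t)/t\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $t$, and group the letters by the pair $(E,c)=(E_i,E_iv_i(t))$. Here $c$ is an integer with $K\leq c\leq2K$. Since the $p_i$ are sorted, each group is a finite set of consecutive letters. The clocks in a group agree modulo $1$, because they were all integers at the last multiple of $E$ and have had the same speed since. So exactly every $K$th letter of the group is active, and
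\[
\Big|\sum_{i\text{ in the group}}\big(f_i(t)-v_i(t)\big)\Big|\leq K\cdot\frac cE\leq\frac{2K^2}{E}.
\]
There are at most $2K$ groups for each $E$. The values of $E$ are powers of two not less than $K/p_1$, so their reciprocals sum to at most $2p_1/K$. Hence $\abs{F(t)-\sum_iv_i(t)}\leq8K^2p_1\leq\eta$. By~\eqref{eq:speed} also $\abs{\sum_iv_i(t)-1}\leq\eta$, which gives the first statement.

For the second, $\int_0^tf_i$ is within $1$ of $\varphi_i(t)$, so $\frac1t\int_0^tf_i\to p_i$. As $0\leq f_i\leq2Kp_i$, dominated convergence lets us sum over $i$.
\end{proof}

\subsection{Matching Windows to Positions}
For $n\in\N$ define the \emph{slot} $S_n=\{t: n-1\leq G(t)<n\}$. The slots are consecutive intervals that partition $[0,\infty)$, and $F$ has integral $1$ over each.

\begin{lemma}
\label{lem:match}
There is a bijection between the slots and the windows, indexed by the pairs $(i,j)$, under which every slot meets its window.
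\end{lemma}

\begin{proof}
The \emph{deadline} of a window is the index of the last slot that it meets. For $n=1,2,\ldots$, match $S_n$ to a window of least deadline among the unmatched windows that meet $S_1\cup\cdots\cup S_n$. Such a window exists: $F$ has integral $n$ over this union and each window contributes at most $1$, so at least $n$ windows meet it.

It suffices to show that every window is matched by its deadline. Suppose that a window $I$ with deadline $d$ is unmatched after step $d$. Let $m\leq d$ be the last step that used a window with deadline greater than $d$, or $m=0$ if there is none. Consider $I$ together with the windows used in steps $m+1,\ldots,d$. They all have deadline at most $d$. None of them meets $S_1\cup\cdots\cup S_m$, or it would have been preferred at step $m$. So these $d-m+1$ windows lie inside $S_{m+1}\cup\cdots\cup S_d$, over which $F$ has integral only $d-m$. This is a contradiction.
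\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}
Let $s(n)$ be the letter whose window is matched to $S_n$. Fix a letter $i$. Let $S_{n_j}$ be the slot matched to $I_{i,j}$, and choose $t_j\in I_{i,j}\cap S_{n_j}$. Then
\[
n_j-1\leq G(t_j)<n_j,\qquad 1-\eta<\varphi_i(t_{j+1})-\varphi_i(t_j)<1+\eta .
\]
With the bounds on $v_i$ in~\eqref{eq:speed} and on $F$ in Lemma~\ref{lem:load}, this gives
\[
(1-2\eta)\frac{1-\eta}{1+\eta}-p_i
\;\leq\; p_i\,(n_{j+1}-n_j)\;\leq\;
(1+2\eta)\frac{1+\eta}{1-\eta}+p_i .
\]
Since $\eta\leq1/15$ and $p_i\leq\eta^3$, the left side is at least $1-5\eta$ and the right side is at most $1+5\eta$. The upper bound also holds for $p_in_0$, because $\varphi_i(t_0)<1$. As
\[
\frac{1+5\eta}{1-5\eta}=1+\frac{10}{K-5}\leq1+\eps,
\]
the sequence $s$ is $(1+\eps)$-quasi-regular.

Finally, $j\leq\varphi_i(t_j)<j+1$, so $j/t_j\to p_i$ by~\eqref{eq:speed}, while $n_j/t_j\to1$ by Lemma~\ref{lem:load}. Hence $j/n_j\to p_i$, which means that $d_s=\pp$. \qed

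\end{document}
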